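\documentclass[leqno,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A local proof of a gap theorem]{A local proof of the gap theorem for free boundary minimal surfaces in the three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ambrozio and Nunes that characterises the flat equatorial disk and the critical catenoid by the inequality $|A|^2\langle x,N\rangle^2\leqslant 2$. The proof takes place near one maximum point of the support function and needs the inequality only there. It does not use the topology of the surface, Nitsche's theorem or the structure of nodal sets.
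\end{abstract}
\maketitle

\section{Introduction}

A compact minimal surface in the closed unit ball $B^3\subset\mathbb{R}^3$ has \emph{free boundary} if its boundary lies on the unit sphere and it meets the sphere at a right angle there. Our surfaces are smooth, connected and immersed, and they need not be orientable. When we say that a surface is a given disk or catenoid, we refer to its image.

The two basic examples, the flat equatorial disk and the critical catenoid, are recalled in Section 2. Ambrozio and Nunes discovered that they can be recognised by an inequality involving the second fundamental form $A$ and the support function $\langle x,N\rangle$, where $N$ is a unit normal. The purpose of this note is to give a simpler proof of their result.

\begin{Thm}[Ambrozio--Nunes \cite{AmbNun}]
Suppose that a compact free boundary minimal surface $\Sigma$ in $B^3$ satisfies
\begin{equation}\label{pinch}
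|A|^2\langle x,N\rangle^2\leqslant 2
\end{equation}
everywhere. Then one of the following holds:
\begin{itemize}
\item[$i)$] $\Sigma$ is a flat equatorial disk, and the left-hand side of \eqref{pinch} vanishes identically;
\item[$ii)$] $\Sigma$ is a critical catenoid, and \eqref{pinch} is an equality at some point.
\end{itemize}
\end{Thm}

The argument in \cite{AmbNun} is global. Inequality \eqref{pinch} says that $|x|^2$ is convex on $\Sigma$, so the set where this function is smallest is totally convex. By minimising length in homotopy classes of loops, one finds that $\Sigma$ is a disk or an annulus. The disk is identified by Nitsche's theorem \cite{Nit}. The annulus touches a sphere along a great circle, and Cheng's theorem on nodal sets \cite{Che}, applied to a Jacobi function, shows that it is rotationally symmetric. The later proofs known to us, such as those given by Li and Xiong \cite{LiXio} in other space forms and by Barbosa and Viana \cite{BarVia} in higher codimension, keep the same division into disks and annuli; see also the survey \cite{Chen}.

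We work instead at a point $p$ where $\langle x,N\rangle^2$ is largest. If $A(p)=0$, the maximum principle shows that $\Sigma$ is flat. If $A(p)\neq0$, there is a curve through $p$ along which \eqref{pinch} forces the support function to have a \emph{minimum} at $p$. It is therefore constant on that curve, which turns out to be an arc of the waist of a catenoid. Apart from calculus and the Codazzi equation, we use only the strong maximum principle and the analyticity of minimal surfaces. The proof also gives more than the statement above: it suffices to assume \eqref{pinch} in an arbitrarily small neighbourhood of $p$.

Several ingredients come from earlier work. The identities in Lemma \ref{identities} are standard. The first is the Hessian formula on which \cite{AmbNun} is based, and the idea of looking for a great circle of tangency with a sphere is also taken from that paper. Comparison with the catenoid tangent along this circle appears in \cite{BarVia}. We carry it out through the classical uniqueness of solutions to Bj\"orling's problem, whose proof is included in the case we need. Maximum points of the support function were studied, by other methods, by Espinar and Mar\'in \cite{EspMar}.

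\section{The two model surfaces}

A flat equatorial disk is the part of a plane through the origin that lies in $B^3$. Both $A$ and $\langle x,N\rangle$ vanish on it. By Nitsche's theorem \cite{Nit}, there are no other free boundary minimal disks in $B^3$.

Given $R>0$ and orthonormal linear coordinates on $\mathbb{R}^3$, consider the catenoid
\begin{equation*}
K_R=\{x\in\mathbb{R}^3;\ x_1^2+x_2^2=R^2\cosh^2(x_3/R)\}.
\end{equation*}
It is tangent to the sphere $\{|x|=R\}$ along the great circle in the plane $\{x_3=0\}$. In terms of $t=x_3/R$, we have on $K_R$
\begin{equation}\label{catenoid}
|x|^2=R^2(\cosh^2t+t^2)\quad\text{and}\quad\langle x,N\rangle^2=R^2(1-t\tanh t)^2 .
\end{equation}
Let $t_0$ be the positive root of $t\tanh t=1$. By \eqref{catenoid}, $K_R$ has a point where $|x|=1$ and $\langle x,N\rangle=0$ if and only if $R$ is equal to
\begin{equation*}
R_0=(\cosh^2t_0+t_0^2)^{-1/2}=(t_0\cosh t_0)^{-1}.
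\end{equation*}
The annulus $K_{R_0}\cap B^3$, which corresponds to $|t|\leqslant t_0$, is called a critical catenoid. Since $|A|^2=2/(R^2\cosh^4t)$ on $K_R$, a critical catenoid satisfies \eqref{pinch}, with equality exactly where $t=0$.

Espinar and Mar\'in \cite{EspMar} proved that an embedded free boundary minimal annulus in $B^3$ is a critical catenoid if its support function has infinitely many critical points. This last assumption has recently been removed; see Parise and Zhu \cite{ParZhu}, and Souam \cite{Sou} for an extension and further references. Other immersed annuli do exist, by the work of Fern\'andez, Hauswirth and Mira \cite{FerHauMir}. None of the classification results mentioned in this section is used below.

\section{Proof of the Theorem}

We rely on two textbook facts.

\smallskip
\noindent\emph{The strong maximum principle} (\cite{GilTru}, Theorem 3.5). Suppose that a smooth function $w$ on a connected open subset of a Riemannian surface satisfies $\Delta w+\langle Z,\nabla w\rangle=0$, where the vector field $Z$ is bounded but not necessarily continuous. If $w$ attains its maximum, then it is constant.

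\smallskip
\noindent\emph{Analyticity} (\cite{Oss}, \S4). Solutions of the minimal surface equation are real analytic. Hence a real analytic function on $\mathbb{R}^3$ that vanishes on a non-empty open subset of a connected minimal surface vanishes on the whole surface.

\smallskip
In the next four statements, $\Sigma$ is any connected minimal surface in $\mathbb{R}^3$. We write $D$ for the Euclidean derivative, while $\nabla$, $\Div$ and $\Delta$ refer to $\Sigma$. Given a local unit normal $N$, we set $AX=D_XN$ and
\begin{equation*}
u=\langle x,N\rangle,\qquad V=x-uN,\qquad k=|A|/\sqrt2 .
\end{equation*}
Thus $V$ is the tangential part of the position vector, the eigenvalues of $A$ are $\pm k$, and \eqref{pinch} reads $k|u|\leqslant1$.

\begin{lemma}\label{identities}
The following identities hold on $\Sigma$:
\begin{itemize}
\item[$i)$] $\nabla_XV=X-uAX$ for every tangent vector $X$, and $\Div V=2$;
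\item[$ii)$] $\nabla u=AV$, and $|\nabla u|=k|V|$;
\item[$iii)$] $\Delta u=-2k^2u$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i)$, take the tangential part of $D_XV=X-X(u)N-uAX$ and use $\tr A=0$. For $ii)$, note that $X(u)=\langle x,AX\rangle=\langle AV,X\rangle$ and $A^2=k^2\,\mathrm{Id}$. These two items and the Codazzi equation $(\nabla_XA)Y=(\nabla_YA)X$ give
\begin{equation*}
\Delta u=\Div(AV)=\tr(\nabla_VA)+\tr(A-uA^2)=-2k^2u.\qedhere
\end{equation*}
\end{proof}

We first treat a maximum of $u$ at which the curvature vanishes. The pinching condition plays no role in this case.

\begin{proposition}\label{flat}
If $u$ has a local maximum at an interior point $p$ and $A(p)=0$, then $\Sigma$ is contained in a plane.
\end{proposition}

\begin{proof}
We claim that $k\leqslant C|V|$ near $p$, for some constant $C$. This is clear if $V(p)\neq0$. If $V(p)=0$, let $r$ be the distance to $p$. By Lemma \ref{identities}, $\nabla V$ is the identity at $p$, so $|V|\geqslant r/2$ for small $r$. On the other hand $k=O(r)$, because $A$ is smooth and vanishes at $p$. The claim follows.

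Since $u$ is bounded near $p$, we have there, for some constant $C'$,
\begin{equation*}
|\Delta u|=2k^2|u|\leqslant C'k|V|=C'|\nabla u| .
\end{equation*}
Set $Z=-(\Delta u)\nabla u/|\nabla u|^2$ where $\nabla u\neq0$, and $Z=0$ elsewhere. Then $|Z|\leqslant C'$ and $\Delta u+\langle Z,\nabla u\rangle=0$. By the strong maximum principle, $u$ is constant near $p$, and so $k|V|=0$ there. As $\Div V=2$, the set $\{V\neq0\}$ is dense, and hence $k=0$ near $p$. Thus a neighbourhood of $p$ lies in a plane. By analyticity, so does $\Sigma$.
\end{proof}

The other case is the heart of the proof. We follow the curve on which $V$ is a principal direction for the eigenvalue $k$.

\begin{proposition}\label{circle}
Suppose that $u$ has a local maximum at an interior point $p$, with value $R\geqslant0$, that $A(p)\neq0$, and that $ku\leqslant1$ near $p$. Then $k(p)R=1$, and $\Sigma$ is tangent to the sphere $\{|x|=R\}$ along an arc of a great circle through $p$.
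\end{proposition}

\begin{proof}
We work in a neighbourhood of $p$ on which $k>0$, $u\leqslant R$ and $ku\leqslant1$, and which carries a smooth orthonormal frame with $AE_1=kE_1$ and $AE_2=-kE_2$. Write $V=aE_1+bE_2$.

At $p$ we have $AV=\nabla u=0$, so $V(p)=0$. Lemma \ref{identities} then gives
\begin{equation*}
db_p(X)=\langle\nabla_XV,E_2\rangle=(1+k(p)R)\langle X,E_2\rangle .
\end{equation*}
By the implicit function theorem, there is a unit speed curve $\gamma(s)$, $|s|<\varepsilon$, contained in $\{b=0\}$, with $\gamma(0)=p$ and $\gamma'(0)=E_1$. Write $\gamma'=\alpha E_1+\beta E_2$, and take $\varepsilon$ so small that $\alpha>0$. Along $\gamma$ we have $V=aE_1$, and item $i)$ of Lemma \ref{identities} becomes
\begin{equation}\label{along}
a'E_1+a\nabla_{\gamma'}E_1=(1-ku)\,\alpha E_1+(1+ku)\,\beta E_2 .
\end{equation}
The $E_1$-component of \eqref{along} and the identity $\nabla u=AV$ yield
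\begin{equation}\label{key}
a'=(1-ku)\,\alpha\geqslant0\qquad\text{and}\qquad u'=k\alpha\,a .
\end{equation}
Since $a(0)=0$, it follows that $u'\leqslant0$ for $s\leqslant0$ and $u'\geqslant0$ for $s\geqslant0$. Hence $u\geqslant R$ on $\gamma$. But $R$ is the maximum value, so $u\equiv R$ on $\gamma$.

Now \eqref{key} gives $a\equiv0$ and then $ku\equiv1$ on $\gamma$, and \eqref{along} gives $\beta\equiv0$. In other words, $R>0$ and
\begin{equation*}
k=1/R,\qquad x=RN,\qquad \gamma'=E_1\qquad\text{along }\gamma .
\end{equation*}
In particular, $\Sigma$ is tangent to the sphere $\{|x|=R\}$ along $\gamma$.

Both $u$ and $ku$ have a local maximum at every point of $\gamma$, so $\nabla k=0$ there. By the Codazzi equation, along $\gamma$,
\begin{equation*}
0=E_2(k)=\langle(\nabla_{E_2}A)E_1,E_1\rangle=\langle(\nabla_{E_1}A)E_1,E_2\rangle=2k\langle\nabla_{E_1}E_1,E_2\rangle .
\end{equation*}
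Thus $\gamma$ is a geodesic of $\Sigma$, and its acceleration in $\mathbb{R}^3$ is $\gamma''=-kN=-\gamma/R^2$. Therefore $\gamma$ is an arc of a great circle.
\end{proof}

Such an arc determines the surface. This is a special case of the uniqueness for Bj\"orling's problem.

\begin{proposition}\label{bjorling}
If $\Sigma$ is tangent to a sphere $\{|x|=R\}$, $R>0$, along an arc of a great circle in the interior of $\Sigma$, then $\Sigma\subset K_R$ after a rotation.
\end{proposition}

\begin{proof}
Rotate so that the arc lies in $\{x_3=0\}$ and passes through $(R,0,0)$. Near this point, each of $\Sigma$ and $K_R$ is a graph $\{(\varphi(y,z),y,z)\}$, where
\begin{gather*}
\varphi_{zz}=\frac{2\varphi_y\varphi_z\varphi_{yz}-(1+\varphi_z^2)\varphi_{yy}}{1+\varphi_y^2},\\
\varphi(y,0)=\sqrt{R^2-y^2},\qquad\varphi_z(y,0)=0 .
\end{gather*}
Differentiating the equation in $z$, we see by induction on $m$ that these conditions determine all the functions $\partial_z^m\varphi(y,0)$. So the two graphs have the same Taylor series and, being analytic, they agree near $(R,0,0)$. The analytic function $x_1^2+x_2^2-R^2\cosh^2(x_3/R)$ then vanishes on an open subset of $\Sigma$, and hence on all of $\Sigma$.
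\end{proof}

The boundary condition now serves only to provide an interior maximum, and to fix the position of the plane or the size of the catenoid.

\begin{proof}[Proof of the Theorem]
Since $\Div V=2$ and $\Sigma$ is compact, $\partial\Sigma$ is not empty. The function $u^2$ does not depend on the choice of $N$ and vanishes on $\partial\Sigma$, so it attains its maximum at some interior point $p$. Choose $N$ near $p$ so that $R=u(p)\geqslant0$. Then $u$ has a local maximum at $p$.

If $A(p)=0$, then $\Sigma$ lies in a plane $S$, by Proposition \ref{flat}. This plane contains the origin, because $u=0$ on $\partial\Sigma$.

If $A(p)\neq0$, then Propositions \ref{circle} and \ref{bjorling} show that \eqref{pinch} is an equality at $p$ and that, after a rotation, $\Sigma$ lies in $S=K_R$. At a point of $\partial\Sigma$ we have $|x|=1$ and $u=0$, so $R=R_0$ by \eqref{catenoid}.

In both cases $S\cap\{|x|<1\}$ is connected. The part of it covered by $\Sigma$ is non-empty, is closed by compactness, and is open because $\partial\Sigma$ lies on the unit sphere. Taking closures, we find that the image of $\Sigma$ is $S\cap B^3$. This is a flat equatorial disk in the first case and a critical catenoid in the second.
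\end{proof}

Inequality \eqref{pinch} was used only near $p$. This allows us to say where the gap occurs.

\begin{corollary}
If a compact free boundary minimal surface in $B^3$ is not a flat equatorial disk, then $|A|^2\langle x,N\rangle^2\geqslant2$ at every maximum point of $\langle x,N\rangle^2$. If it is not a critical catenoid either, then $|A|^2\langle x,N\rangle^2>2$ somewhere in each neighbourhood of every such point.
\end{corollary}

\begin{proof}
By the Theorem, $u\not\equiv0$, so every maximum point $p$ of $u^2$ is interior. If \eqref{pinch} holds near $p$, the proof above shows that the surface is a critical catenoid and that equality holds at $p$. Otherwise, $p$ is a limit of points where $|A|^2u^2>2$. Both assertions follow.
\end{proof}

\end{document}
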